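\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{clm}[thm]{Claim}
\newcommand{\io}{\int_\Omega}
\newcommand{\ob}{\overline{\Omega}}
\newcommand{\rb}{\bar\rho}
\newcommand{\ve}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[A crystal surface model with $p>2$]{Global existence for the exponential crystal surface model with $p>2$ in two space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equation $\partial_tu=\Delta e^{-\Delta_pu}$ models the relaxation of a crystal surface by the diffusion of adatoms. Global weak solutions have been available only for $1<p\le2$, a range that leaves out the cubic energy of interacting steps. We construct them for every $p>2$ in the physical case of two space dimensions, for all initial data of finite energy, and we show that their energy is $O(t^{-p/(p-2)})$. When $p>2$, the exponent can concentrate on sets of zero capacity, and the energy estimate then neither bounds the exponential nor identifies its limit. We overcome this with a new a priori estimate, which says that every pit of the surface dissipates energy at a rate at least proportional to the surrounding adatom density, however small the pit is. It is derived from a functional that compares the surface, at all points and scales, with the fundamental solution of the $p$-Laplacian.
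\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb R^2$ be a bounded domain with outward unit normal $\mathbf n$, and let $p>2$. This paper is concerned with the problem
\begin{align}
\partial_tu&=\Delta e^{-\Delta_pu}&&\text{in }\Omega\times(0,\infty),\label{p1}\\
\nabla u\cdot\mathbf n=\nabla e^{-\Delta_pu}\cdot\mathbf n&=0&&\text{on }\partial\Omega\times(0,\infty),\label{p2}\\
u(\cdot,0)&=u_0&&\text{in }\Omega,\label{p3}
\end{align}
where $\Delta_pu=\dv a(\nabla u)$ and $a(z)=|z|^{p-2}z$.

The unknown $u$ is the height of a crystal surface with energy
\[
E(u)=\frac1p\io|\nabla u|^p\,dx.
\]
The chemical potential is $\mu=\delta E/\delta u=-\Delta_pu$, and the Gibbs--Thomson relation gives the adatom density $\rho=e^\mu$. When terrace diffusion limits the kinetics, the mass flux is $-\nabla\rho$, and \eqref{p1} expresses the conservation of mass \cite{BCF,MK}. Marzuola and Weare \cite{MW}, following \cite{KDM}, proposed equations of this form as scaling limits of broken-bond lattice models. The exponent $p=3$ is of special interest, because the repulsion between steps contributes a multiple of $|\nabla u|^3$ to the energy density \cite{MK,LLMM}.

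For $p=2$, global weak solutions were obtained by Liu and Xu \cite{LX} and by Gao, Liu and Lu \cite{GLL}. These papers show that the exponent must be allowed to be a measure, whose singular part is ignored by the exponential. Small data are treated in \cite{GM,LS}. The case $p\ne2$ has no known monotone structure. Its study was begun by Xu \cite{X}, who solved the stationary problem arising from one implicit time step for $1<p\le2$, and left open both the time-dependent problem and the range $p>2$. Price and Xu \cite{PX} then solved the time-dependent problem for $1<p\le2$ in all dimensions. They point out that their argument meets an ``unbridgeable gap'' when $p>2$. We know of no existence theorem for \eqref{p1}--\eqref{p3} in this range.

Let us describe the obstacle. A classical solution satisfies
\begin{equation}\label{formal}
\frac{d}{dt}E(u)+4\io|\nabla\sqrt\rho|^2dx=0,\qquad -\Delta_pu=\ln\rho .
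\end{equation}
If $p\le2$, then $a(\nabla u)\in L^2$, and the second equation can be tested with functions of $\sqrt\rho$. This is the basis of \cite{X,PX}. If $p>2$, the surface can have pits at which $\Delta_pu$ contains a Dirac mass, and a function in $H^1$ does not see them. For instance, take $b>0$ and $x_1,\dots,x_n\in\Omega$, and let $u_n$ be the solution with mean zero of the Neumann problem
\begin{equation}\label{example}
-\Delta_pu_n=b-\frac{b|\Omega|}{n}\sum_{i=1}^n\delta_{x_i}.
\end{equation}
The exponential of the absolutely continuous part is the constant $\rho=e^b$, which dissipates no energy. If the points become equidistributed, then $u_n\to0$ in $W^{1,p}(\Omega)$, and yet $e^b\ne e^0$. Thus the bounds in \eqref{formal} neither control $\rho$ nor preserve the Gibbs--Thomson relation in a limit. The dynamics must be used to show that such configurations cannot persist.

We use the notion of solution of \cite{X,PX}, with a sign condition on the singular part.

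\begin{defn}\label{def}
A pair $(u,\rho)$ is a global weak solution of \eqref{p1}--\eqref{p3} if:
\begin{enumerate}
\item[(D1)] $u\in L^\infty(0,\infty;W^{1,p}(\Omega))\cap C(\ob\times[0,\infty))$, and for every $T>0$ we have $\sqrt\rho\in L^2(0,T;H^1(\Omega))$ and $\ln\rho\in L^1(\Omega\times(0,T))$;
\item[(D2)] for a.e.\ $t$ there is a finite measure $\nu_t\ge0$ on $\ob$, singular with respect to Lebesgue measure, such that
\[
\io a(\nabla u)\cdot\nabla\varphi\,dx=\io\varphi\ln\rho\,dx-\int_{\ob}\varphi\,d\nu_t\qquad\text{for all }\varphi\in W^{1,p}(\Omega);
\]
\item[(D3)] $\io(u(t)-u_0)\varphi\,dx=-\int_0^t\io\nabla\rho\cdot\nabla\varphi\,dx\,ds$ for all $t\ge0$ and $\varphi\in C^1(\ob)$.
\end{enumerate}
\end{defn}

For $x\in\ob$ put $\rho_R(x)=\fint_{\Omega\cap B_R(x)}\rho$ and $\rho_*(x)=\liminf_{R\to0}\rho_R(x)$. We prove the following.

\begin{thm}\label{main}
Let $\Omega\subset\mathbb R^2$ be a bounded domain of class $C^{2,\sigma}$ for some $\sigma\in(0,1)$, let $2<p<\infty$, and let $u_0\in W^{1,p}(\Omega)$. Then \eqref{p1}--\eqref{p3} has a global weak solution with the following properties. For $t_1=0$ and for a.e.\ $t_1>0$, and for all $t_2>t_1$,
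\begin{align}
4\int_{t_1}^{t_2}\!\!\io|\nabla\sqrt\rho|^2dx\,dt&\le E(u(t_1))-E(u(t_2)),\label{energy}\\
\int_{t_1}^{t_2}\!\!\int_{\ob}\frac{\rho_*(x,t)}{\nu_t(\{x\})}\,d\nu_t(x)\,dt&\le C\big(E(u(t_1))-E(u(t_2))\big),\label{pit}
\end{align}
where $0/0=0$ and $b/0=\infty$ for $b>0$. Moreover,
\begin{equation}\label{decay}
E(u(t))\le C_0(1+t)^{-\frac p{p-2}}\qquad\text{for all }t\ge0.
\end{equation}
Here $C$ depends only on $p$ and $\Omega$, and $C_0$ depends in addition on $E(u_0)$.
\end{thm}

Together with \cite{PX}, this gives global existence in the plane for every $p\in(1,\infty)$. Inequality \eqref{pit} says that $\rho_*$ vanishes on the non-atomic part of $\nu_t$, and that the sum of its values over all atoms is bounded by a multiple of the rate of energy loss. In particular it excludes the spurious steady states \eqref{example}, which satisfy Definition \ref{def}. We do not prove uniqueness, and the argument is specific to two dimensions.

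The idea is as follows. At a fixed point, $\rho_R-\rho$ is a potential of $\Delta\rho=\partial_tu$, so its time integral is $O(R^2)$. Since $\rho$ is nearly zero at the bottom of a pit, it must therefore be small on average around any pit that stays in place. However, we have no control of how pits move, split or merge. We follow them by means of a functional $\Psi(u)$, a sum over all positions and scales, whose terms vanish unless $u$ resembles a multiple of the fundamental solution
\[
\Gamma(x)=|x|^\alpha,\qquad\alpha=\frac{p-2}{p-1},\qquad\Delta_p\Gamma=c_p\delta_0,\quad c_p=2\pi\alpha^{p-1}.
\]
Near a pit at $x_i$, the derivative of $\Psi$ behaves like $\ln|x-x_i|$, so that $-\frac d{dt}\Psi(u)$ measures the drop of $\rho$ toward $x_i$. At scales where $u$ does not resemble $\Gamma$, the quotient $r^{-\alpha}(\max_{B_r(x)}u-u(x))$ increases with $r$, and this increase pays for the errors. The outcome is estimate \eqref{key}, on which the whole theorem rests.

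The monotonicity of this quotient for subsolutions is classical; see \cite{CEG} for $p=\infty$ and \cite{HL} for a general theory. The principle that a nearly constant monotone quantity forces closeness to a homogeneous solution is familiar from quantitative stratification \cite{CN,Chu}. Regularization by a term of order zero in $\mu$ comes from \cite{LX,X}, and the observation that $\rho$ can be compact without any estimate of its time derivative is due to \cite{PX}.

Section 2 contains auxiliary lemmas. The functional is constructed in Section 3, and Theorem \ref{main} is proved in Section 4. Section 5 discusses what remains open.

We write $p'=p/(p-1)$, $B_r=B_r(0)$, and $M$ for the Hardy--Littlewood maximal operator. The constants $c,C,C_0$ may change from line to line, and only $C_0$ depends on $E(u_0)$. On a disc, $\Delta_p$ is meant in the sense of distributions. On $\Omega$, $-\Delta_pu$ denotes the functional $\varphi\mapsto\io a(\nabla u)\cdot\nabla\varphi$ on $W^{1,p}(\Omega)$, so that it includes the boundary condition.

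\section{Preliminaries}

Since $p>2$, functions in $W^{1,p}$ are H\"older continuous with exponent $1-2/p$, and
\begin{equation}\label{mono}
(a(z)-a(z'))\cdot(z-z')\ge c(|z|+|z'|)^{p-2}|z-z'|^2,\quad|a(z)-a(z')|\le C(|z|+|z'|)^{p-2}|z-z'|.
\end{equation}

\begin{lem}\label{basic}
\textup{(i)} Let $v\in W^{1,p}(B_r)$ and $f\in W^{-1,p'}(B_r)$. There is $\tilde v\in v+W^{1,p}_0(B_r)$ with $\Delta_p\tilde v=\Delta_pv+f$ and
\[
r^{\frac2p-1}\|\tilde v-v\|_\infty+\|\nabla(\tilde v-v)\|_p\le C\|f\|_{W^{-1,p'}}^{1/(p-1)},
\]
where $W_0^{1,p}$ is normed by $\|\nabla\cdot\|_p$. In particular, $\|\tilde v-v\|_\infty\le Cr^\alpha\|f\|_1^{1/(p-1)}$.

\textup{(ii)} Let $v_n$ be bounded in $W^{1,p}$ and converge uniformly to $v$, and let $\Delta_pv_n$ be bounded as measures. Then $\nabla v_n\to\nabla v$ in $L^p_{loc}$ in the case of a disc, and in $L^p(\Omega)$ in the case of $\Omega$.
\end{lem}
\begin{proof}
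In (i), obtain $\tilde v$ by minimization, test with $\tilde v-v$, and use \eqref{mono} and Morrey's inequality. In (ii), test with $v_n-v$, multiplied by a cutoff in the case of a disc, and use \eqref{mono}.
\end{proof}

We call $v$ $p$-subharmonic if $\Delta_pv\ge0$. For continuous $v$ we set
\[
S_v(X,r)=r^{-\alpha}\Big(\max_{\overline{B_r(X)}}v-v(X)\Big).
\]
The exponent $1/2$ in part (iii) of the next lemma is exactly what Section 3 requires.

\begin{lem}\label{sub}
Let $v\in W^{1,p}(B_1)$ and $\nu=\Delta_pv\ge0$. Write $S(s)=S_v(0,s)$.
\begin{enumerate}
\item[(i)] $S$ is nondecreasing on $(0,1]$.
\item[(ii)] For $t<1$ we have $\osc_{B_t}v+\|\nabla v\|_{L^p(B_t)}+\nu(B_t)^{1/(p-1)}\le C(t)S(1)$.
\item[(iii)] If $\eta>0$ and $1-\eta\le S(\frac12)\le S(1)\le1$, then
\[
\|v-v(0)-\Gamma\|_{L^1(B_{1/2})}+\int_{B_{1/2}}|x|^\alpha d\nu+|\nu(B_{1/2})-c_p|\le C\eta^{1/2}.
\]
\end{enumerate}
\end{lem}
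\begin{proof}
Assume $v(0)=0$, and let $m(s)=\max_{\overline{B_s}}v=\max_{\partial B_s}v$. Comparison with the functions $b_1+b_2\Gamma$ on annuli shows that $m$ is a convex function of $s^\alpha$. Since $m(0)=0$, this gives (i).

For (ii), let $\epsilon>0$ and $z=m(1)+\epsilon-v$. Test the inequality $-\Delta_pz\ge0$ with $\zeta^pz^{1-p}$, where $\zeta$ is a cutoff. This yields $\|\nabla\ln z\|_{L^p(B_t)}\le C(t)$, and so $z\le C(t)z(0)$ on $B_t$ by Morrey's inequality. Letting $\epsilon\to0$ gives the first two bounds. The third follows from the second, with a larger $t$, by testing with a cutoff.

For (iii), put $z=\Gamma-v\ge0$ and $\xi=a(\nabla\Gamma)-a(\nabla v)$. The quantity $\min_{\partial B_s}z=s^\alpha-m(s)$ is a nonnegative concave function of $s^\alpha\in[0,1]$, and it is at most $\eta$ for $s=\frac12$. Hence it is at most $C\eta$ for all $s$. For $0<s\le1$, let $z_s,\xi_s$ be formed in the same way from $s^{-\alpha}v(s\,\cdot)$, and let $\eta_s=\eta s^{-\alpha}$. By (i) and (ii), $z_s$ is bounded in $W^{1,p}(B_{7/8})$. We claim that
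\begin{equation}\label{ann}
\int_Q(z_s+|\xi_s|)\,dx\le C\eta_s^{1/2},\qquad Q=\{\tfrac18<|x|<\tfrac34\}.
\end{equation}
We may assume $\eta_s\le1$. Set $Z=z_s+\eta_s$. On $\{\frac1{16}<|x|<\frac78\}$ we have $Z\le C$, $\dv\xi_s\le0$, and
\[
\xi_s\cdot\nabla Z\ge c(|\nabla Z|^2+|\nabla Z|^p),\qquad|\xi_s|\le C(|\nabla Z|+|\nabla Z|^{p-1}).
\]
Testing with $\zeta^p/Z$ and using Young's inequality, we obtain
\begin{equation}\label{log}
\int_Q\frac{|\nabla Z|^2+|\nabla Z|^p}{Z^2}\,dx\le C.
\end{equation}
Trudinger's inequality \cite[Ch.~7]{GT}, applied to $\ln Z$, gives $\|Z\|_{L^q(Q)}\|1/Z\|_{L^q(Q)}\le C(q)$ for all $q<\infty$. Now $Z\le C\eta_s$ at some point of $\partial B_{1/2}$. By H\"older continuity, the same is true on a disc of radius $c\eta_s^{p/(p-2)}$. For a large fixed $q\ge p$ it follows that $\|1/Z\|_{L^q(Q)}\ge c\eta_s^{-1/2}$, and so $\|Z\|_{L^q(Q)}\le C\eta_s^{1/2}$. By \eqref{log} and H\"older's inequality, $\int_Q|\xi_s|\le C\|Z\|_{L^2(Q)}+C\|Z^{2/p'}\|_{L^p(Q)}$. Since $2/p'>1$, this proves \eqref{ann}.

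Scaling back and summing over $s=1,\frac12,\frac14,\dots$ gives
\[
\int_{B_{3/4}}\big(z+|x|^{\alpha-1}|\xi|\big)dx\le C\sum_ss^\alpha\eta_s^{1/2}\le C\eta^{1/2}.
\]
Finally, $\int\varphi\,d\nu-c_p\varphi(0)=\int\xi\cdot\nabla\varphi$ for $\varphi\in W_0^{1,p}(B_{3/4})$. Take first $\varphi=\zeta\Gamma$ with a cutoff $\zeta$ equal to $1$ on $B_{1/2}$, and then a cutoff $\varphi$ supported in $B_{1/2}$ and equal to $1$ on $B_{1/4}$.
\end{proof}

For an open set $O\subset B_3$, let $H(O)$ be the space of $\varphi\in H^3_0(O)$ with $\int\varphi=0$, normed by $\|D^3\varphi\|_2$. Extension by zero embeds it in $C^{1,\alpha}(\mathbb R^2)$. Define the Hilbertian seminorm
\[
[v]_O=\sup\Big\{\int v\varphi\,dx:\ \varphi\in H(O),\ \|D^3\varphi\|_2\le1\Big\}.
\]

\begin{lem}\label{weak}
If $v\in W^{1,p}(B_3)$ is $p$-subharmonic, then $\osc_{B_{5/2}}v\le C[v]_{B_3}$.
\end{lem}
\begin{proof}
Let $\frac52\le t<t+d\le3$ and $0<\theta\le\frac12$. By Lemma \ref{sub}(i),(ii), we have $\osc_{B_{\theta d}(x)}v\le C\theta^\alpha\osc_{B_{t+d}}v$ for $x\in B_t$. The mollification of $v$ at scale $\theta d$ oscillates by at most $C(\theta d)^{-4}[v]_{B_3}$ on $B_t$. Fixing $\theta$ small, we get $\osc_{B_t}v\le\frac12\osc_{B_{t+d}}v+Cd^{-4}[v]_{B_3}$. The standard iteration lemma \cite[Lemma 6.1]{G} completes the proof.
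\end{proof}

The last lemma supplies compactness in time.

\begin{lem}\label{select}
Let $f_n$ be measurable maps from $(0,T)$ to a separable Banach space, and let $Q_n\ge0$ be bounded in $L^1(0,T)$. Suppose that for a.e.\ $t$ there is $f(t)$ such that $f_n(t)\to f(t)$ along every subsequence on which $Q_n(t)$ is bounded. Then $f_n\to f$ in measure.
\end{lem}
\begin{proof}
For each $N$, we have $\|f_n-f_m\|\mathbf 1_{\{Q_n,Q_m\le N\}}\to0$ a.e.\ as $n,m\to\infty$, and $|\{Q_n>N\}|\le N^{-1}\sup_n\|Q_n\|_1$. So $f_n$ is Cauchy in measure. Along an a.e.\ convergent subsequence, $\liminf Q_n<\infty$ a.e.\ by Fatou's lemma. Hence the limit is $f$.
\end{proof}

\section{A functional that detects pits}

Time plays no role in this section. We fix a measurable function $j$ on $B_1$ that lies between two positive constants. The constants $c,C$ depend only on these bounds and on $p$.

\begin{defn}
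Let $A,r_0>0$ and $\ve_0(r)=(Ar^{2/p})^{1/(p-1)}$. Let $U\in W^{1,p}(B_1)$, let $\nu\ge0$ be a finite measure on $B_1$, and let $\ell\ge0$ be a number. The triple $(U,\nu,\ell)$ is $(A,r_0)$-admissible if on every disc $B_r(X)\subset B_1$ with $r\le r_0$ there is $v\in W^{1,p}(B_r(X))$ such that
\begin{equation}\label{adm}
\Delta_pv=\nu-\ell j,\qquad|U-v|\le\ve_0(r)r^\alpha.
\end{equation}
\end{defn}

For such a triple and such discs we define
\[
\ve(r)=(Ar^{2/p}+\ell r^2)^{\frac1{p-1}},\qquad\Lambda(X,r)=\ve(r)+\sup_{s\le r}S_U(X,s),\qquad U_{X,r}(x)=r^{-\alpha}U(X+rx).
\]
The function $\Lambda$ is positive and increasing in $r$. Passing from $U,A,\ell$ to $U_{X,r},Ar^{2/p},\ell r^2$ preserves \eqref{adm}, as well as the values of $\ve$, $\Lambda$ and $\nu$ on corresponding discs. We call this normalizing to $X=0$, $r=1$.

\begin{lem}\label{lam}
\textup{(i)} If $B_r(X)\subset B_1$ and $r\le r_0$, then
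\[
\Lambda(X,r)\le S_U(X,r)+C\ve(r),\qquad r^{-\alpha}\osc_{B_{r/2}(X)}U+\nu(B_{r/2}(X))^{\frac1{p-1}}\le C\Lambda(X,r).
\]
\textup{(ii)} Let $B_{32r}(X)\subset B_1$ and $32r\le r_0$. Put $\lambda=\Lambda(X,32r)$ and $\beta=(1-\Lambda(X,r)/\lambda)^{1/2}$, and normalize to $X=0$, $r=1$. If $\beta$ does not exceed a small constant $\beta_0$, then $\ve(32)\le C\beta^2\lambda$ and
\begin{gather}
\|U-U(0)-\lambda\Gamma\|_{L^1(B_{16})}\le C\beta\lambda,\label{c1}\\
\int_{B_{16}}|Y|^\alpha d\nu(Y)+|\nu(B_{16})-c_p\lambda^{p-1}|\le C\beta\lambda^{p-1},\label{c2}\\
\Lambda(Y,1)\ge c\lambda,\qquad|\Lambda(Y,1)-\lambda|\le C\lambda(\beta+|Y|^\alpha)\qquad\text{for }Y\in B_9.\label{c3}
\end{gather}
\end{lem}
\begin{proof}
By \eqref{adm} and Lemma \ref{basic}(i), on $B_r(X)$ there is $v$ with $\Delta_pv=\nu$ and $|U-v|\le C\ve(r)r^\alpha$. Lemma \ref{sub}(i) gives $S_U(X,s)\le S_U(X,r)+C\ve(r)$ for $r/2\le s\le r$. Since $\ve(2^{-k}r)$ decreases geometrically, iteration yields the first inequality in (i). The second follows from Lemma \ref{sub}(ii).

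In (ii), we have $\beta^2\lambda\ge\ve(32)-\ve(1)\ge c\ve(32)$. Take $v$ as above on $B_{32}$. Then $|U-v|\le C\beta^2\lambda$, and by (i), $|S_v(0,s)-\lambda|\le C\beta^2\lambda$ for $1\le s\le32$. Lemma \ref{sub}(iii), applied after rescaling to $v/S_v(0,32)$, gives \eqref{c1} and \eqref{c2}.

Let $Y\in B_9$. By \eqref{c1}, $\osc_{B_{1/2}(Y)}U\ge c\lambda$, so $\Lambda(Y,1)\ge c\lambda$ by (i). For $Z\in B_{10}$ and $s\le4$, Lemma \ref{sub} gives $S_v(Z,s)\le S_v(Z,4)\le C\lambda$. Thus $v$ is $\alpha$-H\"older continuous on $B_{10}$ with constant $C\lambda$, and $|S_v(Y,1)-S_v(0,1)|\le C\lambda|Y|^\alpha$. Since $|\Lambda(Y,1)-S_v(Y,1)|\le C\beta^2\lambda$, we obtain \eqref{c3}.
\end{proof}

We now define the functional. Fix $A>0$ and $0<R\le\frac1{200}$, and put
\[
w(\lambda)=\frac1{R+\lambda^{p-1}},\qquad f(\lambda)=\lambda^{p-1}w(\lambda),\qquad F(\lambda)=\int_0^\lambda f,
\]
with $w(\infty)=0$ and $f(\infty)=1$. Let $O=\{\frac12<|x|<1\}$. Choose radial functions $k\in C_c^\infty(B_1)$ and $k_1\in C_c^\infty(O)$ with mean zero, such that $\int k\Gamma=\int k_1\Gamma=1$ and $k<0$ on $B_{1/4}$. Write $q(v)=\int kv$ and $q_1(v)=\int k_1v$. Fix $\eta_1\in(0,1)$ such that $[v-\Gamma]_{B_3}\le\eta_1$ implies $\frac12\le q(v)\le2$. Let $\phi:[0,\infty)\to[0,1]$ be smooth, with $\phi=1$ on $[0,\frac12]$ and $\phi=0$ on $[1,\infty)$. For $q_1(v)>0$ set
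\begin{align*}
\chi(v)&=\phi\Big(\frac1\eta\Big[\frac v{q_1(v)}-\Gamma\Big]_O\Big)\,\phi\Big(\frac1{\eta_1}\Big[\frac v{q_1(v)}-\Gamma\Big]_{B_3}\Big),\\
G_r(v)&=F(q(v))\,\chi(v)\,\phi\Big(\frac{\ve_0(3r)}{\eta\,q_1(v)}\Big).
\end{align*}
We set $\chi=0$ where $q_1\le0$, and $G_r=0$ wherever $\chi=0$. The small constant $\eta$ is fixed in Claims \ref{mass} and \ref{kernel}. It does not depend on $A$ or $R$.

The function $G_r$ is smooth on the Hilbert space $H(B_3)^*$ and invariant under rotations. Its derivative $DG_r(v)$ belongs to $H(B_3)$. On $\supp G_r$, the numbers $q(v)$, $q_1(v)$ and $[v]_{B_3}$ are comparable, and
\begin{equation}\label{G}
0\le G_r(v)\le q(v),\qquad\|DG_r(v)\|+q_1(v)\|D^2G_r(v)\|\le Cf(q_1(v)).
\end{equation}

Let $R_y=R\min\{1,(3-4|y|)^+\}$. Thus $R_y=R$ on $B_{1/2}$, $R_y=0$ outside $B_{3/4}$, and $|R_y-R_X|\le|y-X|/50$. Define
\begin{gather*}
\Psi(U)=\iint_{\{0<2r<R_y\}}r^\alpha G_r(U_{y,r})\,\frac{dy\,dr}r,\\
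\psi_r(x)=\int_{\{y:\,2r<R_y\}}DG_r(U_{y,r})\Big(\frac{x-y}r\Big)\frac{dy}{r^2},\qquad\psi=\int_0^R\psi_r\frac{dr}r.
\end{gather*}
The function $\psi$ is the variational derivative of $\Psi$, and it has compact support in $B_1$. Note that $\Psi$ depends on $A$ and $R$, but not on $\nu$ or $\ell$.

\begin{prop}\label{static}
Let $(U,\nu,\ell)$ be $(A,32R)$-admissible, with $\nu\in L^2(B_1)$. Then
\begin{equation}\label{crude}
\begin{gathered}
0\le\Psi(U)\le CR\|\nabla U\|_1,\\
\int_0^R|\psi_r|\frac{dr}r\le C\ln(2+M|\nabla U|),\qquad\int_0^R|\nabla\psi_r|\frac{dr}r\le C\Big(\frac{M\nu}R\Big)^{1/2}.
\end{gathered}
\end{equation}
For every $\rho\ge0$ with $\sqrt\rho\in H^1(B_1)$,
\begin{equation}\label{st}
\int\nabla\psi\cdot\nabla\rho\,dx\ge c\int_{B_{1/2}}\frac{\fint_{B_{5R}(X)}\rho}{R+\Lambda(X,R)^{p-1}}\,d\nu(X)-\frac CR\int\rho\,d\nu-C\int|\nabla\sqrt\rho|^2dx.
\end{equation}
\end{prop}

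We prepare the proof with three claims. The first shows that the functional is active only where $\nu$ has mass.

\begin{clm}\label{mass}
Let $\eta$ be small enough. If $2r<R_y$, $U_{y,r}\in\supp G_r$, and $\lambda=q_1(U_{y,r})$, then
\[
\int_{B_r(y)}w(\Lambda(Y,r))\,d\nu(Y)\ge cf(\lambda).
\]
\end{clm}
\begin{proof}
Normalize to $y=0$, $r=1$, and put $\lambda_1=(\lambda^{p-1}+\ell)^{1/(p-1)}$. We know that
\[
[U-\lambda\Gamma]_O\le\eta\lambda,\qquad[U-\lambda\Gamma]_{B_3}\le\lambda,\qquad\ve_0(3)\le\eta\lambda.
\]
It suffices to deduce that
\begin{equation}\label{m1}
\osc_{B_2}U\le C\lambda_1,\qquad\nu(B_1)\ge c\lambda_1^{p-1}.
\end{equation}
Indeed, Lemma \ref{lam}(i) then gives $\Lambda(Y,1)\le C\lambda_1$ on $B_1$, and the integral is at least $cf(\lambda_1)\ge cf(\lambda)$.

By homogeneity we may assume $\lambda_1=1$ in proving \eqref{m1}. Let $v$ be given by \eqref{adm} on $B_3$, and let $\tilde v$ be given by Lemma \ref{basic}(i) with $\Delta_p\tilde v=\nu$. Then $[\tilde v]_{B_3}\le C$. By Lemmas \ref{weak} and \ref{sub}(ii), $\osc_{B_2}v+\|\nabla v\|_{L^p(B_2)}+\nu(B_2)\le C$, uniformly in $\eta\le1$. This gives the first inequality.

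If the second failed for all small $\eta$ and $c$, there would be a sequence of such data with $\eta\to0$ and $\nu(B_1)\to0$. Along a subsequence, $\lambda\to\lambda_\infty$, and $v-v(0)$ converges uniformly on $B_2$ to a function that differs from $\lambda_\infty\Gamma$ by a constant on $O$. By Lemma \ref{basic}(ii), the gradients converge in $L^p(O)$. For a cutoff $\zeta\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$, we obtain
\[
\int\zeta\,d\nu=\ell\int j\zeta\,dx+c_p\lambda^{p-1}+o(1)\ge c+o(1).
\]
This is a contradiction.
\end{proof}

Next we compute $\psi_r$ for an exact pit. Put $\Gamma_y=\Gamma(\cdot+y)$ and $G=F(q)\chi$, and define
\[
K_\lambda(x)=\frac1{c_p\lambda^{p-1}}\int_{B_8}DG(\lambda\Gamma_y)(x-y)\,dy,\qquad K_\infty=0,\qquad\gamma(\lambda)=-K_\lambda(0).
\]

\begin{clm}\label{kernel}
Let $\eta$ be small enough. Then $K_\lambda$ is radial and supported in $B_2$, and for $0<\lambda\le\lambda'\le\infty$,
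\begin{equation}\label{K}
c\big(w(\lambda)-w(\lambda')\big)\le\gamma(\lambda)-\gamma(\lambda')\le\|K_\lambda-K_{\lambda'}\|_{C^{1,\alpha}}\le C\big(w(\lambda)-w(\lambda')\big).
\end{equation}
\end{clm}
\begin{proof}
The function $\Gamma_y$ is radial on $O$ only when $y=0$. By compactness, the set of $y\in\overline{B_8}$ with $\Gamma_y\in\supp\chi$ therefore shrinks to $\{0\}$ as $\eta\to0$. Fix $\eta$ so small that this set lies in $B_{1/4}$, and that the second factor of $\chi$ equals $1$ near each such $\Gamma_y$. Then $D\chi(\Gamma_y)\in H(O)$. With $q_y=q(\Gamma_y)\in[\frac12,2]$ and $w_t(\lambda)=(Rt^{1-p}+\lambda^{p-1})^{-1}$, we have
\[
c_pK_\lambda(x)=\int_{B_{1/4}}\Big(w_{q_y}(\lambda)\,\chi(\Gamma_y)\,k(x-y)+\Big(\int_0^{q_y}w_t(\lambda)\,dt\Big)D\chi(\Gamma_y)(x-y)\Big)dy.
\]
This is supported in $B_2$, and it is radial by rotation invariance. At $x=0$ the second term vanishes, while $k(-y)<0$, and $\chi(\Gamma_y)=1$ for $y$ near $0$. Finally, $w_t(\lambda)-w_t(\lambda')$ is nonnegative, is at most $C(w(\lambda)-w(\lambda'))$ for $t\le2$, and is at least $c(w(\lambda)-w(\lambda'))$ for $t\ge\frac12$. This gives \eqref{K}.
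\end{proof}

Set $L(X,r)=\Lambda(X,r)$ for $r<R_X$ and $L(X,r)=\infty$ for $r\ge R_X$. Define
\[
\beta(X,r)=\Big(1-\frac{L(X,r)}{L(X,32r)}\Big)^{1/2},\qquad e(x,r)=\Big|r\nabla\psi_r(x)-\int(\nabla K_{L(Y,r)})\Big(\frac{x-Y}r\Big)d\nu(Y)\Big|,
\]
with $\beta(X,r)=1$ if $L(X,32r)=\infty$. Thus $e$ measures how far $\psi_r$ is from a superposition of exact pits.

\begin{clm}\label{err}
For all $x$, all $r>0$, and all $X\in B_{5r}(x)$,
\begin{gather}
\int_{B_{10r}(x)}w(L(Y,r))\,d\nu(Y)\le C,\label{e0}\\
e(x,r)\le C\beta(X,r)f(L(X,32r)),\label{e1}\\
e(x,r)\le C\int_{B_{5r}(x)}\beta(Y,r)\,w(L(Y,r))\,d\nu(Y).\label{e2}
\end{gather}
\end{clm}
\begin{proof}
If $Q$ has diameter less than $r/2$, then $w(L(Y,r))\nu(Q)\le C$ for $Y\in Q$, by Lemma \ref{lam}(i). Covering $B_{10r}(x)$ by boundedly many such sets gives \eqref{e0}.

Only points $y\in B_{3r}(x)$ with $2r<R_y$ contribute to $\psi_r(x)$, and for these $L(\cdot,r)=\Lambda(\cdot,r)$ on $B_r(y)$. By \eqref{G}, Claim \ref{mass}, and \eqref{K},
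\begin{equation}\label{e3}
r|\nabla\psi_r(x)|+e(x,r)\le C\int_{B_{4r}(x)}w(L(Y,r))\,d\nu(Y).
\end{equation}
By \eqref{e0}, the bound $w\le1/R$, and Lemma \ref{lam}(i), the right side is at most $C\min\{1,L(X,32r)^{p-1}/R\}$, which is at most $Cf(L(X,32r))$. This proves \eqref{e1} when $\beta(X,r)>\beta_0$. We may decrease $\beta_0$ in what follows.

Suppose that $\beta=\beta(X,r)\le\beta_0$, and put $\lambda=L(X,32r)$. Then $32r<R_X$, so $R_y>2r$ on $B_{9r}(X)$. Normalize to $X=0$, $r=1$, so that $B_3(x)\subset B_8$. For $y\in B_8$, \eqref{c1} gives $[U_{y,1}-\lambda\Gamma_y]_{B_3}\le C\beta\lambda$. On the segment joining these two functions, $[\,\cdot\,]_{B_3}$ is comparable to $\lambda$. Since $\ve_0(3)\le C\beta^2\lambda$, we have $G_1=G$ near this segment. By \eqref{G},
\[
|\nabla\psi_1(x)-c_p\lambda^{p-1}\nabla K_\lambda(x)|\le C\beta f(\lambda).
\]
For $Y\in B_9$, \eqref{K} and \eqref{c3} give
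\[
|(\nabla K_{L(Y,1)})(x-Y)-\nabla K_\lambda(x)|\le Cw(\lambda)(\beta+|Y|^\alpha).
\]
Points $Y\notin B_9$ do not contribute to $e$. Integrating over $B_9$ and using \eqref{c2}, we obtain \eqref{e1}.

If $\beta(\cdot,r)>\beta_0$ throughout $B_{4r}(x)$, then \eqref{e2} follows from \eqref{e3}. Otherwise, take $X\in B_{4r}(x)$ with $\beta(X,r)\le\beta_0$, and put $\lambda=L(X,32r)$. By \eqref{c2} and \eqref{c3}, $L(\cdot,r)$ is comparable to $\lambda$ on $B_r(X)$, and
\begin{equation}\label{e4}
\int_{B_r(X)}w(L(Y,r))\,d\nu(Y)\ge cf(\lambda).
\end{equation}
For each $Y\in B_r(X)$ we have $e(x,r)\le C\beta(Y,r)f(\lambda)$. This follows from \eqref{e1} at $Y$ if $\beta(Y,r)\le\beta_0$, and from \eqref{e1} at $X$ otherwise. Multiply by $w(L(Y,r))$, integrate over $B_r(X)$, and use \eqref{e4} to obtain \eqref{e2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{static}]
By Poincar\'e's inequality, $|q(U_{y,r})|+|q_1(U_{y,r})|\le Cr^{1-\alpha}\fint_{B_r(y)}|\nabla U|$. With \eqref{G}, this gives the bound on $\Psi$. Since $(1-\alpha)(p-1)=1$, it also gives $|\psi_r|\le C\min\{1,r(M|\nabla U|)^{p-1}/R\}$. By \eqref{e0} and \eqref{e3}, $r|\nabla\psi_r|\le C\min\{1,r^2M\nu/R\}$. Integration in $r$ yields \eqref{crude}.

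To prove \eqref{st}, write $\gamma_X(r)=\gamma(L(X,r))$. This function is nonincreasing, is at most $C/R$, and vanishes for $r\ge R_X$. Put
\[
g_X(s)=\frac12\int_s^\infty\Big(\frac sr\Big)^{1/2}\gamma_X(r)\frac{dr}r,\qquad d_X=\gamma_X-g_X\ge0.
\]
Then $sg_X'(s)=-\frac12d_X(s)$. Since $d_X(s)=\frac12\int_s^\infty(s/t)^{1/2}(\gamma_X(s)-\gamma_X(t))\,dt/t$, restricting the integral to $t\ge r$ gives
\begin{equation}\label{d}
d_X(r)+\gamma_X(s)-\gamma_X(r)\le(r/s)^{1/2}d_X(s)\qquad\text{for }s\le r.
\end{equation}
With $s_X=|x-X|/5$, define
\[
\mathbf V(x)=\int g_X(s_X)\frac{x-X}{|x-X|^2}\,d\nu(X),\qquad P(x)=\int\frac{d_X(s_X)}{|x-X|^2}\,d\nu(X).
\]
The main point is the pointwise inequality
\begin{equation}\label{point}
|\nabla\psi-\mathbf V|^2\le CP\qquad\text{a.e.}
\end{equation}

Since $K_\lambda$ is radial with compact support,
\[
\int_0^\infty(\nabla K_\lambda)\Big(\frac zr\Big)\frac{dr}{r^2}=\gamma(\lambda)\frac z{|z|^2},
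\]
and only $r\ge|z|/2$ contributes. Use this with $z=x-X$ and $\lambda=L(X,s_X)$. By \eqref{K} and \eqref{d},
\[
\Big|\int_0^\infty(\nabla K_{L(X,r)})\Big(\frac zr\Big)\frac{dr}{r^2}-g_X(s_X)\frac z{|z|^2}\Big|\le\frac{d_X(s_X)}{|z|}+C\int_{s_X}^\infty\big(\gamma_X(s_X)-\gamma_X(r)\big)\frac{dr}{r^2}\le C\frac{d_X(s_X)}{s_X}.
\]
Hence $|\nabla\psi-\mathbf V|\le T_1+CT_2$, where
\[
T_1=\int_0^\infty e(x,r)\frac{dr}{r^2},\qquad T_2=\int\frac{d_X(s_X)}{s_X}\,d\nu(X).
\]
Since $d_Y\le\gamma_Y$, summing \eqref{e0} over dyadic annuli gives $\int_{\{s_Y\ge s\}}d_Y(s_Y)s_Y^{-1}d\nu(Y)\le C/s$. Writing $T_2^2$ as a double integral and using symmetry, we obtain $T_2^2\le CP$.

For $T_1$, let $s\le r$ and $X\in B_{5s}(x)$. Put $\lambda=L(X,s)$ and $\lambda'=L(X,32r)$. Then
\[
\beta(X,s)\beta(X,r)f(\lambda')w(\lambda)\le w(\lambda)-w(\lambda')\le C(r/s)^{1/2}d_X(s).
\]
The first inequality is clear if $\lambda'=\infty$. Otherwise it holds because $\beta(X,s)^2$ and $\beta(X,r)^2$ are both at most $1-(\lambda/\lambda')^{p-1}$, and $(1-(\lambda/\lambda')^{p-1})f(\lambda')w(\lambda)=w(\lambda)-w(\lambda')$. The second follows from \eqref{K} and \eqref{d}. Applying \eqref{e2} at scale $s$ and \eqref{e1} at scale $r$, we get
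\[
e(x,s)e(x,r)\le C\Big(\frac rs\Big)^{1/2}\int_{B_{5s}(x)}d_X(s)\,d\nu(X).
\]
Therefore, by \eqref{d} once more,
\[
T_1^2=2\iint_{s<r}e(x,s)e(x,r)\frac{ds\,dr}{s^2r^2}\le C\int\!\!\int_{s_X}^\infty d_X(s)\frac{ds}{s^3}\,d\nu(X)\le CP.
\]
This proves \eqref{point}.

We have $\nabla\rho\in L^{4/3}$, $\rho\in L^2$, and $|x|^{-1}*\nu\in L^4(B_1)$. Integration by parts in polar coordinates around a.e.\ $X$ gives
\[
\int\mathbf V\cdot\nabla\rho\,dx=\frac12\int P\rho\,dx-2\pi\int g_X(0+)\rho(X)\,d\nu(X).
\]
In particular $P\rho$ is integrable. By \eqref{point}, $|\nabla\psi-\mathbf V||\nabla\rho|\le\frac14P\rho+C|\nabla\sqrt\rho|^2$. Thus
\[
\int\nabla\psi\cdot\nabla\rho\,dx\ge\frac14\int P\rho\,dx-\frac CR\int\rho\,d\nu-C\int|\nabla\sqrt\rho|^2dx.
\]
For $X\in B_{1/2}$ and $s<R$, \eqref{d} with $r=R$ gives $s^{-2}d_X(s)\ge R^{-2}\gamma_X(s)\ge cR^{-2}w(\Lambda(X,R))$. Inserting this in $P$ proves \eqref{st}.
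\end{proof}

\section{Proof of Theorem \ref{main}}

We may assume that $\io u_0=0$. For $\tau\in(0,1)$ we add a small evaporation term and consider
\begin{equation}\label{app}
\partial_tu=\Delta\rho-\tau\sinh2\mu,\qquad\mu=-\Delta_pu,\qquad\rho=e^\mu,
\end{equation}
with \eqref{p2} and \eqref{p3}. The associated dissipation is
\[
\cD=4\io|\nabla\sqrt\rho|^2dx+\tau\io\mu\sinh2\mu\,dx.
\]
We write $\Omega_T=\Omega\times(0,T)$, and we shall use the inequality
\begin{equation}\label{sinh}
N|\sinh2\mu|\le\mu\sinh2\mu+Ne^{2N}\qquad(N>0).
\end{equation}

\begin{prop}\label{approx}
There is $u\in C(\ob\times[0,\infty))\cap L^\infty_{loc}([0,\infty);W^{1,p}(\Omega))$ such that $\mu=-\Delta_pu$ is a function and
\begin{equation}\label{en}
E(u(t_2))+\int_{t_1}^{t_2}\cD\,dt\le E(u(t_1))
\end{equation}
for $t_1=0$ and a.e.\ $t_1>0$, and all $t_2>t_1$. Moreover, $\mu,\rho\in L^2(\Omega_T)$ and $\nabla\rho\in L^{4/3}(\Omega_T)$ for all $T$, and
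\begin{equation}\label{wf}
\io(u(t)-u_0)\varphi\,dx=-\int_0^t\!\!\io(\nabla\rho\cdot\nabla\varphi+\tau\varphi\sinh2\mu)\,dx\,ds\qquad\text{for }\varphi\in W^{1,4}(\Omega).
\end{equation}
\end{prop}
\begin{proof}
Let $V_n\subset C^2(\ob)$ be spanned by the first $n$ Neumann eigenfunctions, and let $\Pi_n$ be the $L^2$ projection onto $V_n$. For $b\in V_n$, let $u[b]$ be the unique minimizer of $E$ subject to $\Pi_nu=b$. The function $E_n(b)=E(u[b])$ is convex. Any of its subgradients at $b$ is a subgradient of $E$ at $u[b]$, and so equals $\mu[b]=-\Delta_pu[b]$. Hence $E_n\in C^1(V_n)$, with gradient $\mu[b]\in V_n$. By Peano's theorem we can solve
\[
b'=\Pi_n\big(\Delta e^{\mu[b]}-\tau\sinh2\mu[b]\big),\qquad b(0)=\Pi_nu_0.
\]
Denote the corresponding quantities by $u_n,\mu_n,\rho_n,\cD_n$. Then $\frac d{dt}E(u_n)=-\cD_n$ and $E(u_n(0))\le E(u_0)$. By \eqref{sinh},
\begin{equation}\label{mean}
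\Big|\io u_n(t)\,dx\Big|\le E(u_0)+C\tau t.
\end{equation}
So the solution is global. On $\Omega_T$, the functions $\rho_n$ are bounded in $L^2$, the $\mu_n$ are bounded in $L^4$, and the $\sinh2\mu_n$ are uniformly integrable. The $u_n(t)$, $t\le T$, lie in a compact subset of $C(\ob)$, and each of their Fourier coefficients is equicontinuous in $t$. Hence a subsequence of $u_n$ converges locally uniformly to some $u$, with $u(0)=u_0$.

Fix $t$ and a subsequence on which $\cD_n(t)$ is bounded. By Lemma \ref{basic}(ii), $u_n(t)\to u(t)$ in $W^{1,p}$, so $\mu_n(t)\rightharpoonup-\Delta_pu(t)$ in $L^4$. Rellich's theorem for $\sqrt{\rho_n(t)}$ gives a.e.\ convergence along further subsequences, so $\mu_n(t)$ converges strongly in $L^2$. By Lemma \ref{select}, $(u_n,\mu_n)\to(u,\mu)$ in measure in $t$, with values in $W^{1,p}\times L^2$. Now \eqref{en} follows by lower semicontinuity. Also, $\sqrt{\rho_n}\to\sqrt\rho$ strongly in $L^2(\Omega_T)$, and weakly in $L^4(\Omega_T)$ and $L^2(0,T;H^1)$. This gives \eqref{wf} for $\varphi\in\bigcup_nV_n$, which is dense in $W^{1,4}(\Omega)$.
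\end{proof}

From now on we fix $T$ and assume $\tau T\le1$. By \eqref{en} and \eqref{mean}, $\|u(t)\|_{W^{1,p}}\le C_0$ for $t\le T$.

To apply Section 3 up to the boundary, we use conformal coordinates. We cover $\ob$ by finitely many relatively open sets $\Phi(B_{1/2})$, where each $\Phi:B_1\to\ob$ is of one of two kinds. It is either a similarity onto a disc in $\Omega$, or the even extension of a conformal map of the upper half disc into $\Omega$ that sends the diameter into $\partial\Omega$. By the Kellogg--Warschawski theorem \cite[Ch.~3]{Po}, the latter can be taken $C^2$ on the closed half disc, with nonvanishing derivative. After shrinking the charts, each has a constant $\kappa>0$ such that $\kappa|X-Y|\le|\Phi(X)-\Phi(Y)|\le2\kappa|X-Y|$ on the disc or half disc. The function $J=|\Phi'|^2$ is Lipschitz and bounded away from zero on $B_1$. We write $\hat u=u\circ\Phi$, and similarly for other functions, and we set
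\[
U=J\hat u,\qquad j=J^{\frac{3p}2-1}.
\]
For a measure $\nu$ on $\ob$, let $\nu'$ be its pull-back by $\Phi$. In a boundary chart, this means the pull-back to the half disc with its diameter, plus the mirror image. Put $\nu^\Phi=(j/J)\nu'$. If $\nu$ is a function, then $\nu^\Phi=j\hat\nu$.

\begin{clm}\label{chart}
Let $u\in W^{1,p}(\Omega)$ satisfy $-\Delta_pu=\ell+h-\nu$, where $\ell\ge0$ is a number, $h\in L^2(\Omega)$, and $\nu\ge0$ is a finite measure on $\ob$. Then $(U,\nu^\Phi,\ell)$ is $(A,r_0)$-admissible whenever
\[
A\ge C\Big(\|u\|_{W^{1,p}}^{p-1}+\sup_X\|\hat h\|_{L^2(B_1\cap B_{r_0}(X))}\Big).
\]
\end{clm}
\begin{proof}
By a change of variables and reflection, $\dv(J^{1-p/2}a(\nabla\hat u))=\nu'-J(\ell+\hat h)$ in $B_1$. Let $B=B_r(X)\subset B_1$ with $r\le r_0$, and test with $(j/J)\varphi$, where $\varphi\in W_0^{1,p}(B)$. We have $(j/J)J^{1-p/2}=J^{p-1}$, $|J-J(X)|\le Cr$ on $B$, and $\|\varphi\|_p\le Cr\|\nabla\varphi\|_p$. Hence
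\[
\big\|\Delta_p(J(X)\hat u)-(\nu^\Phi-\ell j)\big\|_{W^{-1,p'}(B)}\le Cr\big(\|\nabla u\|_p^{p-1}+\|\hat h\|_{L^2(B)}\big).
\]
Also $|U-J(X)\hat u|\le Cr\|u\|_\infty$ on $B$. Now \eqref{adm} follows from Lemma \ref{basic}(i), because $1-\frac2p+\frac1{p-1}=\alpha+\frac2{p(p-1)}\le1$.
\end{proof}

For the solution of \eqref{app} at a given time, and for $0<R\le\frac14$, define
\begin{equation}\label{defs}
\rb=\fint_\Omega\rho,\qquad\ell=\ln\rb,\qquad h_R=\max\Big\{\ln\frac\rho\rb,\ln R\Big\},\qquad\nu^R=\ln^+\frac{R\rb}\rho.
\end{equation}
Then $-\Delta_pu=\ell+h_R-\nu^R$. Since $\io\ln\rho=0$, Jensen's inequality gives $\ell\ge0$. We also set
\[
\omega_R(x)=R^{2-p}\Big(\osc_{\Omega\cap B_R(x)}u\Big)^{p-1},\qquad I_R=\int_{\ob}\frac{\rho_R(x)}{\omega_R(x)+\ell R^2+A_0R^{2/p}}\,d\nu^R(x),
\]
where $A_0\ge1$ is chosen in the next proof and depends only on $p$, $\Omega$ and $E(u_0)$. Near an isolated pit, $\omega_R$ is comparable to its mass. So each pit of mass much larger than $\ell R^2+A_0R^{2/p}$ contributes about $\rho_R$ to $I_R$. The following is our main estimate.

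\begin{clm}\label{keyclaim}
There is $R_0=R_0(\Omega)>0$ such that, for $0<R\le R_0$ and $0\le t_1<t_2\le T$,
\begin{equation}\label{key}
\int_{t_1}^{t_2}I_R\,dt\le C\int_{t_1}^{t_2}\cD\,dt+C_0(R+\tau T).
\end{equation}
\end{clm}
\begin{proof}
Fix a chart and put $\hat R=R/(2\kappa)$. Since $h_R^2\le\rho/\rb+\ln^2R$, the $L^2$ norm of $\hat h_R$ on discs of radius $32\hat R$ is at most $C$. By Claim \ref{chart}, there is $A_0$, independent of $t$, $\tau$, $T$ and $R$, such that $(U,j\hat\nu^R,\ell)$ is $(A_0,32\hat R)$-admissible for a.e.\ $t\le T$. Let $\Psi$ be the functional with parameters $A_0$ and $\hat R$. It is the same functional at all times.

By conformal invariance and reflection, \eqref{wf} gives
\[
\partial_tU=\Delta\hat\rho-\tau J\sinh2\hat\mu\qquad\text{in }B_1.
\]
So $t\mapsto U_{y,r}(t)$ is absolutely continuous in $H(B_3)^*$. Apply the chain rule to $G_r(U_{y,r})$, and integrate first in $y$ and then in $r$. This yields
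\begin{equation}\label{chain}
\int_{t_1}^{t_2}\!\!\int\nabla\psi\cdot\nabla\hat\rho\,dx\,dt=\Psi(U(t_1))-\Psi(U(t_2))-\tau\int_{t_1}^{t_2}\!\!\int\psi J\sinh2\hat\mu\,dx\,dt.
\end{equation}
The integration in $r$ is justified by \eqref{crude}. For the left side, $\nu^R\le\ell+|\mu|$ belongs to $L^2(\Omega_T)$, so $(M\hat\nu^R)^{1/2}\in L^4$, while $\nabla\hat\rho\in L^{4/3}$. For the last term, \eqref{sinh} with $N=\frac12\ln(2+M|\nabla U|)$ gives
\[
\ln(2+M|\nabla U|)\,|\sinh2\hat\mu|\le2\hat\mu\sinh2\hat\mu+(2+M|\nabla U|)^2.
\]
This inequality and \eqref{crude} also show that the right side of \eqref{chain} is bounded by the right side of \eqref{key}.

We bound the left side of \eqref{chain} from below by \eqref{st}. By Poincar\'e's inequality,
\begin{equation}\label{poin}
\io(\sqrt\rho-\sqrt{\rb})^2dx\le2\io\Big(\sqrt\rho-\fint_\Omega\sqrt\rho\Big)^2dx\le C\io|\nabla\sqrt\rho|^2dx.
\end{equation}
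Since $\rho\nu^R\le R\rb$, and $\nu^R=0$ unless $\rho<\rb/4$, it follows that
\[
\frac1R\io\rho\,\nu^Rdx\le\rb\,|\{\rho<\rb/4\}|\le C\cD.
\]
Thus both negative terms in \eqref{st} are controlled by $\cD$. Finally, let $X\in B_{1/2}$ and $x=\Phi(X)$. If $R_0$ is small, then $\Phi(B_{\hat R}(X))\subset\ob\cap B_R(x)\subset\Phi(B_{5\hat R}(X))$. Hence $\fint_{B_{5\hat R}(X)}\hat\rho\ge c\rho_R(x)$, and by Lemma \ref{lam}(i),
\[
\hat R+\Lambda(X,\hat R)^{p-1}\le C\big(\omega_R(x)+\ell R^2+A_0R^{2/p}\big).
\]
Summing over the charts gives \eqref{key}.
\end{proof}

We now let $\tau\to0$ along a sequence, and mark the approximate solutions with $\tau$.

\begin{clm}\label{ui}
The functions $\rb_\tau$ are bounded and uniformly integrable in $L^1(0,T)$.
\end{clm}
\begin{proof}
We omit the index $\tau$. Let $z\in\Omega$, and let $\varphi$ be a standard cutoff for $B_R(z)$. Since $\nu^R\ge\ell+\ln R-\mu$, we have, when $\ell\ge|\ln R|$,
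\[
\nu^R(B_R(z))\ge(\ell+\ln R)\io\varphi\,dx-\io a(\nabla u)\cdot\nabla\varphi\,dx\ge cR^2(\ell+\ln R)-C_0R^{\frac2p-1}.
\]
Also $\omega_R\le C_0R^{2-p}$. Hence there is $\ell_R$, independent of $\tau$ and $t$, such that $\ell\ge\ell_R$ implies
\[
\nu^R(B_R(z))\ge c\ell R^2,\qquad\omega_R+\ell R^2+A_0R^{2/p}\le2\ell R^2.
\]
At such times, Fubini's theorem gives $\int\rho_R\,d\nu^R\ge c\ell\rb$, and so $I_R\ge c\rb/R^2$. By \eqref{key} and \eqref{en},
\[
\int_{\{t\le T:\ \ln\rb\ge\ell_R\}}\rb\,dt\le C_0R^2.
\]
Since $R\le R_0$ is arbitrary, the claim follows.
\end{proof}

By \eqref{sinh} and \eqref{en}, $\tau\sinh2\mu_\tau\to0$ in $L^1(\Omega_T)$. Together with Claim \ref{ui}, this shows that each Fourier coefficient of $u_\tau$ is equicontinuous in $t$. After passing to a subsequence, $u_\tau\to u$ locally uniformly on $\ob\times[0,\infty)$.

\begin{clm}\label{ident}
Along a subsequence, $\rho_\tau\to\rho$ in $L^1(\Omega_T)$ for all $T$, and $u_\tau(t)\to u(t)$ in $W^{1,p}(\Omega)$ for a.e.\ $t$. The pair $(u,\rho)$ is a global weak solution and satisfies \eqref{energy}.
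\end{clm}
\begin{proof}
Fix a time $t$ at which all $\mu_\tau(t)$ are functions. Suppose that $\rho_\tau(t)\to\rho$ in $L^1(\Omega)$ along some subsequence. Since $\mu_\tau$ has mean zero, $\|\mu_\tau\|_1\le2\|\rho_\tau\|_1$ is bounded. By Lemma \ref{basic}(ii), $u_\tau(t)\to u(t)$ in $W^{1,p}$, so $\mu_\tau\to-\Delta_pu(t)$ weakly as measures on $\ob$. By Fatou's lemma, $\ln\rho\in L^1(\Omega)$. Put
\[
\nu=\ln\rho+\Delta_pu(t).
\]
The functions $\ell+h_R$ in \eqref{defs} converge in $L^1$. Hence $\nu_\tau^R$ converges weakly to the nonnegative measure
\begin{equation}\label{nuR}
\nu^R=\ln^+\frac{R\rb}\rho+\nu.
\end{equation}
Letting $R\to0$ shows that $\nu\ge0$. The integrands of $I_R^\tau(t)$ converge uniformly to a continuous function. Therefore
\begin{equation}\label{conv}
I_R^\tau(t)\to I_R(t),
\end{equation}
where $I_R(t)$ is formed from $u(t)$, $\rho$, and the measure \eqref{nuR}.

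Now let $R_i=2^{-i}R_0$ and
\[
Q_\tau=\rb_\tau+\cD_\tau+\sum_{i\ge1}i^{-2}I_{R_i}^\tau.
\]
By \eqref{en}, \eqref{key}, and Claim \ref{ui}, $Q_\tau$ is bounded in $L^1(0,T)$. Consider a subsequence on which $Q_\tau(t)$ is bounded. Then $\rho_\tau(t)$ is precompact in $L^1(\Omega)$. For any limit point $\rho$, \eqref{conv} shows that $i^{-2}I_{R_i}(t)$ is bounded in $i$.

Let $\Omega'$ be the set of Lebesgue points of $\rho$ and $|\nabla u(t)|^p$ at which $\rho>0$. It has full Lebesgue measure. For $x\in\Omega'$, Morrey's inequality gives $\omega_R(x)=O(R)$, so
\[
\frac{i^{-2}\rho_{R_i}(x)}{\omega_{R_i}(x)+\ell R_i^2+A_0R_i^{2/p}}\to\infty.
\]
By Fatou's lemma, $\nu(\Omega')=0$. Thus $\nu$ is singular, and $\ln\rho$ is the density of the absolutely continuous part of $-\Delta_pu(t)$. In particular, $\rho$ is determined by $u(t)$ and does not depend on the subsequence.

By Lemma \ref{select}, $\rho_\tau\to\rho$ in measure in $t$, with values in $L^1(\Omega)$, and (D2) holds with $\nu_t=\nu$. By Claim \ref{ui}, the convergence takes place in $L^1(\Omega_T)$. We pass to a subsequence that converges in $L^1(\Omega)$ for a.e.\ $t>0$. Then $u_\tau(t)\to u(t)$ in $W^{1,p}$ for a.e.\ $t$.

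Finally, $\sqrt{\rho_\tau}\to\sqrt\rho$ strongly in $L^2(\Omega_T)$ and weakly in $L^2(0,T;H^1)$. Hence \eqref{wf} gives (D3), and \eqref{en} gives \eqref{energy}. Taking $\varphi=1$ in (D2) and (D3) gives $\|\ln\rho\|_1\le2\|\rho\|_1$ and $\io u=0$. This completes (D1).
\end{proof}

From here on, $\ell$, $h_R$, $\omega_R$ and $I_R$ refer to the limit, with $\nu^R$ given by \eqref{nuR}. We still have $-\Delta_pu=\ell+h_R-\nu^R$, and $\ell\ge0$ because $\io\ln\rho\ge0$. By \eqref{key}, \eqref{en}, \eqref{conv}, and Fatou's lemma,
\begin{equation}\label{key2}
\int_{t_1}^{t_2}I_R\,dt\le C\big(E(u(t_1))-E(u(t_2))\big)+C_0R
\end{equation}
for $t_1=0$ and a.e.\ $t_1>0$, all $t_2>t_1$, and all $R\le R_0$.

\begin{clm}
Inequality \eqref{pit} holds.
\end{clm}
\begin{proof}
By \eqref{key2} and Fatou's lemma, it suffices to show that, for a.e.\ $t$ and every $x\in\ob$,
\[
\limsup_{R\to0}\omega_R(x)\le C\nu_t(\{x\}).
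\]
Apply Claim \ref{chart} with $0$ in place of $\ell$, with $h=\ln^+\rho$, and with $\nu=\ln^-\rho+\nu_t$. Write $x=\Phi(X)$ with $X\in B_{1/2}$, and let $\lambda_0=\lim_{r\to0}\Lambda(X,r)$. Since $J$ is Lipschitz, Lemma \ref{lam}(i) gives $\limsup\omega_R(x)\le C\lambda_0^{p-1}$. If $\lambda_0>0$, the number $\beta$ in Lemma \ref{lam}(ii) tends to zero with $r$. Then \eqref{c2} gives $c_p\lambda_0^{p-1}=\nu^\Phi(\{X\})\le C\nu_t(\{x\})$.
\end{proof}

\begin{clm}
Estimate \eqref{decay} holds.
\end{clm}
\begin{proof}
Write $E(t)=E(u(t))$. We show that there is $\theta>0$, depending only on $p$, $\Omega$ and $E(u_0)$, such that
\begin{equation}\label{rec}
E(t_1+1)\le E(t_1)-\theta^2E(t_1)^{2/p'}\qquad\text{for a.e.\ }t_1.
\end{equation}
Since $2/p'=1+\frac{p-2}p$, iteration of \eqref{rec} and \eqref{energy} give \eqref{decay}.

Put $m=E(t_1)^{1/p'}\le C_0$, and suppose that \eqref{rec} fails. Then $m>0$. For small $\theta$, \eqref{energy} provides a set of times in $(t_1,t_1+1)$, of measure at least $\frac12$, at which
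\[
E(t)\ge\tfrac12E(t_1),\qquad\io|\nabla\sqrt\rho|^2dx\le\theta^2m^2.
\]
Fix such a time and take $R=\theta m^{p/2}\le R_0$. The function $z=\sqrt{\rho/\rb}-1$ satisfies $\|z\|_{H^1}\le C\theta m$, by \eqref{poin} and $\rb\ge1$. Its mean over $\Omega\cap B_R(x)$ is at most $CR^{-1/p}\|z\|_{2p}\le C_0\theta^{1/2}$ in absolute value. So $\rho_R\ge\frac14$ if $\theta$ is small. Moreover, $|h_R|\le4|z|+4z^2|\ln R|$, which gives $\|h_R\|_2\le C_0\theta m$.

Let $N=\nu^R(\ob)$. Testing $-\Delta_pu=\ell+h_R-\nu^R$ with $u$ and with $1$, we obtain
\[
cm\le\|\nabla u\|_p^{p-1}\le C(N+\|h_R\|_1),\qquad\ell|\Omega|\le N+\|h_R\|_1.
\]
For small $\theta$ it follows that $m+\ell\le CN$. Claim \ref{chart} now applies with $r_0=\frac14$ and $A=Cm$. By Lemma \ref{lam}(i),
\[
\Lambda(X,r)^{p-1}\le\Lambda(X,\tfrac14)^{p-1}\le C(m+\ell)\qquad\text{for }X\in B_{1/2},\ r\le\tfrac14,
\]
and hence $\omega_R\le CN$. Also $A_0R^{2/p}=A_0\theta^{2/p}m\le m$. Therefore $I_R\ge c$ at all these times, and \eqref{key2} gives
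\[
c\le C\theta^2m^2+C_0\theta m^{p/2}.
\]
This is false for small $\theta$, which proves \eqref{rec}.
\end{proof}

The last three claims prove Theorem \ref{main}.

\section{Remarks about the remaining cases}

The energy density may be replaced by $\frac1p|z|^p+W_0(z)$, where $W_0$ is convex, Lipschitz and $C^1$. An example is the regularized line tension $\sqrt{\delta^2+|z|^2}$. The added flux is continuous and monotone, so the compactness arguments are unchanged. It is also bounded, so in Claim \ref{chart} it contributes $O(r^{2/p'})=O(r)$ to the norm in $W^{-1,p'}(B)$, and only increases $A$ by a constant. Existence, \eqref{energy} and \eqref{pit} therefore follow as before. The choice $W_0(z)=|z|$, and likewise the case $p=1$, is not covered. On a facet, $u$ does not determine the chemical potential, and the proof of Claim \ref{ident} breaks down.

Dimension two is used in Lemma \ref{sub}(iii) and, more fundamentally, in \eqref{point}. In dimension $n$, a field carrying a fixed flux into a pit has size $|x|^{1-n}$, and the analogue of $P$ scales like $|x|^{-n}$. The square of the first scales like the second only for $n=2$. The case $p>2$, $n\ge3$ remains open.

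We also do not know whether $\rho_*$ must vanish at the atoms of $\nu_t$, or whether solutions satisfying \eqref{energy} and \eqref{pit} are unique.

\end{document}
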